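\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand*{\myblock}[1]{\subparagraph{#1.}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\locate}{\mathrm{locate}}
\newcommand{\unfold}{\mathrm{unfold}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Majority unfolding: a simple proof of $O(\log n)$-time random access for LZBE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an LZ-Begin-End (LZBE) factorization, each factor is an explicit character or repeats a run of consecutive earlier factors.
Shibata, Nakashima, Yamaguchi, and Inenaga proved that $z$ such factors, representing a string of length $n$, can be turned in $O(z)$ time into an $O(z)$-word structure that returns any character in $O(\log n)$ time.
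Their proof combines symmetric centroid path decomposition with two layers of interval-biased search trees.
We give a short proof of the same theorem that needs neither.
We unfold each factor inside the factor responsible for the majority of its occurrences in the derivation tree, if there is one.
This yields an array of at most $2z$ pieces in which every remaining reference at least doubles the occurrence count.
A query is then a loop of binary searches in two arrays.
The only result used without proof is the classical data structure for range minimum queries.
\end{abstract}

\section{Introduction}

Repetitive texts can be stored in a small fraction of their length by replacing repeated substrings with references, as in Lempel--Ziv (LZ) compression~\cite{ZL77}.
To use such a text without decompressing it, we need \emph{random access}: given a position, report the character there.
The obstacle is that a reference may lead to another reference, and such chains can be long.

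For a grammar of size $g$ generating a string of length $n$, this obstacle can be overcome with $O(g)$ space and $O(\log n)$ query time~\cite{BLRSSW15}.
Shibata, Nakashima, Yamaguchi, and Inenaga~\cite{SNYI26} extended these bounds to \emph{LZ-Begin-End (LZBE) factorizations}, where every reference starts and ends at a factor boundary.
They also showed that LZBE factorizations can be asymptotically smaller than the smallest grammar, so the extension does not follow by converting to a grammar.

Their data structure has several parts.
It splits the dependency graph of the factors into symmetric centroid paths, computes the intervals through which a query can leave each path, and builds one interval-biased search tree per path and another for the whole text.
All these trees carry precomputed hints that let a search start below the root.
This paper asks how much of this machinery the theorem needs.

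\myblock{Contributions}
We reprove the random access theorem of~\cite{SNYI26} with the same deterministic worst-case bounds on space, query time, and construction time.
The proof has two ingredients.
\begin{enumerate}
    \item We replace the path decomposition by a single rule: write out a factor inside the factor that accounts for more than half of its occurrences.
    The rule ignores lengths, so it produces trees instead of paths.
    This does no harm, because the leaves of a tree, read from left to right, form an array, and every subtree occupies a range of it.
    No paths or exit intervals have to be handled.
    \item We replace the search trees and their hints by binary search in an array, with each pivot chosen by one range maximum query.
\end{enumerate}

\myblock{Related Works}
To our knowledge, \cite{SNYI26} contains the only earlier proof of the theorem.
LZBE is a special case of LZ-End~\cite{KN13}, but the linear-space structures for LZ-End are slower and more involved.
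The first is due to Kempa and Saha~\cite{KS22}, and that of Boneh and Gawrychowski~\cite{BG26} takes $O(\log^2(n/z))$ time per query for $z$ factors.
For grammars, the balancing theorem of Ganardi, Je\.z, and Lohrey~\cite{GJL21} gives another proof of the bound of~\cite{BLRSSW15}, and Duyster and Kociumaka~\cite{DK26} give finer trade-offs.

Several ideas below come from earlier work.
Adding up the costs of length-biased searches in a telescoping sum is due to Bille et al.~\cite{BLRSSW15}.
The occurrence count is one of the two quantities that define the symmetric centroid decomposition~\cite{GJL21}, and the doubling argument is that of heavy paths~\cite{ST83}.
Such counts are computed with prefix sums in~\cite{SNYI26}.
Expanding each nonterminal only once, at its leftmost occurrence, is Rytter's grammar decomposition~\cite{Ryt03}.
What we add is to choose the place of expansion by occurrence counts, and to observe that this alone bounds the depth of references.

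Our binary search implicitly walks down the compacted binary trie that Takasaka and I~\cite{TI24} use for interval-biased search; range maximum queries let it start from any range.
Its analysis uses the 2-fattest numbers of Belazzougui et al.~\cite{BBPV09}.
Listing the small entries of a range by recursive minimum queries is a standard device; see~\cite{Mut02}.

\section{Preliminaries}

Let $T$ be a string of length $n$, with characters $T[1],\dots,T[n]$.
We write $\lg$ for the binary logarithm and $\oplus$ for bitwise exclusive or.
The intervals $[a,b]$ and $(a,b]$ are sets of integers.
We work on the standard word RAM, where a word holds a character or an $O(\log n)$-bit integer, and we measure space in words.

An \emph{LZBE factorization} of $T$ is a sequence $\calF=(F_1,\dots,F_z)$ of non-empty strings with $T=F_1\cdots F_z$, in which each $F_i$ is given in one of two ways.
A \emph{char factor} is given as a single character.
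A \emph{copy factor} is given by indices $1\le l_i\le r_i<i$ such that $F_i=F_{l_i}\cdots F_{r_i}$; we call this run of factors its \emph{source}.
Factors are distinguished by their indices, even when they are equal as strings.
The factorization need not be greedy.
One left-to-right pass computes all prefix lengths $|F_1\cdots F_i|$, after which the length of any run of factors is available in constant time.

We use the following textbook result on \emph{range minimum queries (RMQs)}.

\begin{lemma}[\cite{BF00}]\label{lem:rmq}
An array $A[1..m]$ of word-sized integers can be preprocessed in $O(m)$ time and space so that, for any $1\le l\le r\le m$, the index of a minimum of $A[l..r]$ is found in $O(1)$ time.
The same holds for maxima.
\end{lemma}

\section{A Simple Data Structure for Random Access}

This section proves the random access theorem of Shibata et al.

\begin{theorem}[\cite{SNYI26}]\label{thm:main}
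Let $\calF$ be an LZBE factorization with $z$ factors of a string $T$ of length $n$.
From $\calF$, one can build in $O(z)$ time and space a data structure that returns $T[p]$, for any given $p\in[1,n]$, in $O(\log n)$ time.
\end{theorem}

The plan is as follows.
Next to $\calF$ we store a second sequence $\calG$, such that each factor is spelled by a range of $\calG$, and each element of $\calG$ is a character or is spelled by a range of $\calF$.
A query moves back and forth between the two sequences.
Occurrence counts bound the number of moves, and lengths bound the total cost of the searches.

\subsection{Building Blocks}

\subsubsection{Biased Binary Search}

Let $\calX=(X_1,\dots,X_m)$ be a sequence of non-empty strings of total length at most $n$.
For $1\le l\le r\le m$ and $1\le p\le |X_l\cdots X_r|$, let $\locate_\calX(l,r,p)$ be the pair $(j,p')$ such that position $p$ of $X_l\cdots X_r$ falls on position $p'$ of $X_j$.

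\begin{lemma}\label{lem:locate}
Given the lengths $|X_1|,\dots,|X_m|$, after $O(m)$ time and space of preprocessing we can compute $(j,p')=\locate_\calX(l,r,p)$ in time
\[
O\bigl(1+\lg|X_l\cdots X_r|-\lg|X_j|\bigr).
\]
\end{lemma}

\begin{proof}
Let $a_k=|X_1\cdots X_k|$, with $a_0=0$, so that $X_k$ occupies the interval $(a_{k-1},a_k]$.
Give $X_k$ the \emph{key} $a_{k-1}\oplus a_k$, and preprocess the keys by Lemma~\ref{lem:rmq}.
To answer a query, set $q=a_{l-1}+p$ and repeatedly probe the index $k\in[l,r]$ of largest key.
If $q\le a_{k-1}$, set $r\gets k-1$; if $q>a_k$, set $l\gets k+1$; otherwise return $(k,q-a_{k-1})$.
This is a correct binary search with constant time per probe, so it remains to count the probes.

For $0\le a<b$, the \emph{rank} of $(a,b]$ is the largest $d$ such that $(a,b]$ contains a multiple of $2^d$.
This multiple is unique, because one of any two consecutive multiples of $2^d$ is a multiple of $2^{d+1}$; call it the \emph{peak}.
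The interval contains a multiple of $2^d$ exactly when $\lfloor a/2^d\rfloor\ne\lfloor b/2^d\rfloor$, that is, when $a\oplus b\ge 2^d$.
Its rank is therefore $\lfloor\lg(a\oplus b)\rfloor$.

Among $X_l,\dots,X_r$, the string holding the peak of the current interval $(a_{l-1},a_r]$ thus has the strictly largest rank, hence the largest key, and is the one probed.
An unsuccessful probe discards the peak.
So, if there are $u$ probes, the ranks of the successive current intervals satisfy $d_1>\dots>d_u$.
The last interval has at least $|X_j|$ elements, which gives $d_u\ge\lfloor\lg|X_j|\rfloor$.
If $u\ge2$, the first two peaks are distinct multiples of $2^{d_2}$ in the initial interval, so $2^{d_2}$ is less than its length $L$.
Hence $u\le 2+d_2-d_u\le 3+\lg L-\lg|X_j|$.
\end{proof}

\subsubsection{Weights and Owners}

\begin{definition}
The \emph{weights} $w_z,w_{z-1},\dots,w_1$ of the factors are defined by
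\begin{equation}\label{eq:weight}
w_j=1+\sum_{i\,:\,l_i\le j\le r_i}w_i ,
\end{equation}
where $i$ ranges over copy factors.
A copy factor $F_i$ \emph{owns} $F_j$ if $l_i\le j\le r_i$ and $w_j<2w_i$.
\end{definition}

\begin{lemma}\label{lem:owner}
All weights lie in $[1,n]$, and each factor has at most one owner.
The weights, and the left-to-right list of the factors owned by each factor, can be computed in $O(z)$ total time.
\end{lemma}

\begin{proof}
Consider the \emph{derivation tree}: its root has children labeled $1,\dots,z$, and a node labeled with the index $i$ of a copy factor has children labeled $l_i,\dots,r_i$.
It has $n$ leaves, one per character of $T$.
The number of nodes labeled $j$ obeys~\eqref{eq:weight}, so it equals $w_j$.
Labels decrease along downward paths, so these nodes have disjoint subtrees, and $1\le w_j\le n$.
If $F_j$ had two owners $F_i$ and $F_{i'}$, then~\eqref{eq:weight} would give $w_j>w_i+w_{i'}>w_j/2+w_j/2$, which is impossible.

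With $w_{z+1}=1$, equation~\eqref{eq:weight} gives
\[
w_j=w_{j+1}+\sum_{i\,:\,r_i=j}w_i-\sum_{i\,:\,l_i=j+1}w_i .
\]
Only indices $i>j$ appear in these sums.
After bucketing the copy factors by $l_i$ and by $r_i$, one right-to-left pass therefore computes all weights in $O(z)$ time.

To list the factors owned by $F_i$, find a lightest factor in $[l_i,r_i]$ by an RMQ on the weights.
If its weight is at least $2w_i$, stop.
Otherwise recurse on the range to its left, report it, and recurse on the range to its right, stopping on empty ranges.
If $F_i$ owns $c_i$ factors, this makes $2c_i+1$ constant-time calls.
Since owners are unique, $\sum_i c_i\le z$.
\end{proof}

\subsection{The Data Structure}

A \emph{piece} is either an explicit character or a pair $\langle l,r\rangle$ that stands for the string $F_l\cdots F_r$, where $1\le l\le r\le z$.
Each piece takes constant space.

\begin{lemma}[Majority unfolding]\label{lem:unfold}
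In $O(z)$ time we can compute a sequence $\calG$ of at most $2z$ pieces $G_1,G_2,\dots$, of total length at most $n$, and a range $[s_i,t_i]$ for each $i\in[1,z]$, such that:
\begin{enumerate}
    \item[(a)] $G_{s_i}\cdots G_{t_i}=F_i$ as strings;
    \item[(b)] if $\langle l,r\rangle$ is one of $G_{s_i},\dots,G_{t_i}$, then $w_j\ge 2w_i$ for all $j\in[l,r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\calG$ empty and define a procedure $\unfold(i)$.
If $F_i$ is a char factor, the procedure appends its character to $\calG$.
Otherwise it splits the source of $F_i$ into the individual factors that $F_i$ owns and the maximal non-empty runs of factors that $F_i$ does not own.
It treats these from left to right, calling $\unfold(j)$ for an owned factor $F_j$ and appending the single piece $\langle l,r\rangle$ for a run $F_l,\dots,F_r$.
Let $[s_i,t_i]$ be the range of pieces appended during $\unfold(i)$, including its nested calls.

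We call $\unfold(i)$ for every $F_i$ that has no owner.
Owners are unique and have larger indices than the factors they own, so ownership forms a forest, and we are traversing it from its roots.
Thus $\unfold(i)$ runs exactly once for each $i$.
If $F_i$ owns $c_i$ factors, this call appends at most $c_i+1$ pieces itself.
With the lists of Lemma~\ref{lem:owner}, it takes $O(c_i+1)$ time apart from nested calls.
As $\sum_i c_i\le z$, there are at most $2z$ pieces and the total time is $O(z)$.

We prove (a) and (b) by induction on $i$; both are clear for char factors.
For a copy factor, the appended runs and the nested calls spell its source in order, which gives (a).
A run appended by $\unfold(i)$ itself consists of source factors that $F_i$ does not own, so their weights are at least $2w_i$.
A run appended within a nested call $\unfold(j)$ has weights at least $2w_j$ by induction, and $w_j>w_i$ by~\eqref{eq:weight}.
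This gives (b).
Finally, $\calG$ spells each ownerless factor once, so its total length is at most $n$.
\end{proof}

For example, let $F_1=\mathtt a$, $F_2=\mathtt b$, and $F_i=F_{i-2}F_{i-1}$ for $3\le i\le 6$.
The weights are $(8,12,7,4,2,1)$, so $F_4$ owns $F_3$, which owns $F_1$ and $F_2$.
Unfolding the ownerless factors $F_4$, $F_5$, and $F_6$ gives
\[
\calG=\bigl(\,
\underbrace{\langle2,2\rangle,\ \overbrace{\mathtt a,\ \mathtt b}^{F_3}}_{F_4},\
\underbrace{\langle3,4\rangle}_{F_5},\
\underbrace{\langle4,5\rangle}_{F_6}\,\bigr).
\]

The data structure consists of $\calG$, the ranges $[s_i,t_i]$, and the search structures of Lemma~\ref{lem:locate} for $\calF$ and for $\calG$.
Algorithm~\ref{alg:access} answers a query.

\begin{algorithm}[ht]
\caption{Random access to position $p$ of $T$.}
\label{alg:access}
\begin{algorithmic}[1]
    \State $(l,r)\gets(1,z)$
    \Loop
        \State $(i,p)\gets\locate_\calF(l,r,p)$
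        \State $(k,p)\gets\locate_\calG(s_i,t_i,p)$
        \State \textbf{if} $G_k$ is an explicit character \textbf{then return} $G_k$
        \State $(l,r)\gets$ the pair stored in $G_k$
    \EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:locate} and~\ref{lem:unfold}, the structure is built in $O(z)$ time and space.

At the start of each iteration, the requested character is at position $p$ of $F_l\cdots F_r$.
This holds initially, and Lemma~\ref{lem:unfold}(a) preserves it.
Hence the returned character is correct.

By Lemma~\ref{lem:unfold}(b), the weight $w_i$ of the factor found in line~3 at least doubles from one iteration to the next.
Since weights lie in $[1,n]$, the number $h$ of iterations is at most $1+\lg n$.

Let $\ell_0=n$, and let $\ell_1,\dots,\ell_{2h}$ be the lengths of the factors and pieces found by the successive searches.
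The first search runs over $T$, and every later search runs over a range that spells the factor or piece just found.
So the $v$-th search runs over a range of total length $\ell_{v-1}$.
By Lemma~\ref{lem:locate}, the query time is at most a constant times
\[
\sum_{v=1}^{2h}\bigl(1+\lg\ell_{v-1}-\lg\ell_v\bigr)=2h+\lg n\le 2+3\lg n. \qedhere
\]
\end{proof}

\section{Conclusion}

We obtained $O(\log n)$-time random access to LZBE factorizations, with linear space and construction time, from one unfolding rule and one binary search.
A grammar of size $g$ has an LZBE factorization with at most $g$ factors~\cite{SNYI26}, so the argument also recovers the space and query bounds of Bille et al.~\cite{BLRSSW15} for grammars.

Our weights rely on every source covering whole factors.
In LZ-End, a source may cover only a suffix of a factor, so positions within one factor can have different occurrence counts.
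We leave open whether majority unfolding can be adapted to that setting.

\end{document}
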